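\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
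\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Automorphisms and deformations of Peterson varieties]{Automorphisms and deformations\\ of Peterson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Peterson variety is a degeneration of the toric variety of Weyl chambers, and it is in general not normal. We determine its automorphism group and its deformation space in every simple Lie type of rank $n\ge2$. The automorphism group has dimension $2n$, and it is described by the coinvariant algebra of the Weyl group $W$. The deformations are unobstructed. Outside types $B_2$ and $G_2$, the miniversal deformation is the family of regular Hessenberg varieties over $\ft/W$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simply connected simple algebraic group over $\C$ of rank $n\ge2$, with Borel subgroup $B$, Cartan subalgebra $\ft$ and Weyl group $W$. A regular nilpotent element $e$ of its Lie algebra determines the Peterson variety $Y\subseteq G/B$. This $n$-dimensional projective variety arose in the study of the quantum cohomology of flag varieties (\cite{Kostant96,Peterson}). The centralizer $A\cong\C^n$ of $e$ in the adjoint group acts on $Y$ with a dense orbit. Together with a one-dimensional torus, it gives an evident group of automorphisms of dimension $n+1$. There is also an evident deformation of $Y$. Moving $e$ in the Kostant slice, one obtains a family of regular Hessenberg varieties
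\begin{align}\label{eq: intro family}
 \cY\rightarrow \ft/W
\end{align}
whose general member is the toric variety of Weyl chambers (\cite{DPS}). It is natural to ask whether $Y$ has other automorphisms or other deformations.

For regular \emph{semisimple} Hessenberg varieties, which are smooth, such questions were studied by Brosnan et al.\ (\cite{BEH}) and by Jang-Kuroki-Masuda-Sato-Zeng (\cite{JKMSZ}). The Peterson variety is singular and in general not normal (\cite{Kostant96}). In type $A_2$ it is a singular del Pezzo surface, so it is covered by the work of Cheltsov-Prokhorov (\cite{CP}). To our knowledge, neither question has been answered for Peterson varieties in general.

In this paper, we answer both. Let $C$ be the coinvariant algebra of $W$, let $\Aut_W(C)$ be its group of $W$-equivariant algebra automorphisms, and let $\Aut(I)$ be the automorphism group of the Dynkin diagram. We prove in Theorem~\ref{thm: aut} that
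\begin{align*}
 \Aut(Y)\cong A\rtimes\big(\Aut_W(C)\rtimes\Aut(I)\big).
\end{align*}
In particular, $\dim\Aut(Y)=2n$. The additional automorphisms come from B\u{a}libanu's embedding of $Y$ in the wonderful compactification of the adjoint group (\cite{Ba17}), and our main task is to show that there are no others. We then prove in Theorem~\ref{thm: def} that \eqref{eq: intro family} is the miniversal deformation of $Y$, except in types $B_2$ and $G_2$. In those two types the deformation space is smooth of dimension $6$ and $14$, respectively. This is parallel to the theorem of Grothendieck, Brieskorn and Slodowy that $\ft/W$ is the deformation space of a Kleinian singularity (\cite{Slodowy}).

Both proofs use the boundary divisors $D_1,\ldots,D_n$ of $Y$ with their non-reduced scheme structures. We show that they are intrinsic to $Y$. Their intersection is $\Spec C$, and the partial intersections remember the action of $W$ on it.

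\section{Notations}\label{sec: notations}
Let $G$ be a simply connected simple algebraic group over $\C$ of rank $n$, and let $\Gad$ be its adjoint group. We assume $n\ge2$ unless otherwise stated. Fix opposite Borel subgroups $B,B^-$ with unipotent radicals $U,U^-$, and put $T=B\cap B^-$. Lie algebras are denoted by German letters. The Dynkin diagram is $I=\{1,\ldots,n\}$. For $i\in I$, we write $\alpha_i$, $\varpi_i$ and $s_i$ for the simple root, the fundamental weight and the simple reflection. Let $\Lambda$ be the weight lattice, $\rho=\sum_i\varpi_i$, and $\dot w_0$ a representative of the longest element of $W$. For $J\subseteq I$, let $P_J\supseteq B$ be the parabolic subgroup whose Levi factor has the simple roots $\alpha_j$ $(j\in J)$, and put $P_i=P_{\{i\}}$. For $\lambda\in\Lambda$, let $L_\lambda$ be the line bundle on $G/B$ whose local sections are the functions on $G$ with $\sigma(gb)=\lambda(b)\sigma(g)$. We use the same symbol for its pullbacks.

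Let $F_1,\ldots,F_n$ be homogeneous generators of $\C[\g]^G\cong\C[\ft]^W$, where $F_1(x)=\frac12(x,x)$ for the Killing form. Then $\deg F_k\ge3$ for $k\ge2$. We denote their gradients by $\nabla F_k\colon\g\to\g$. Let $e=\sum_ie_i$ with $0\neq e_i\in\g_{\alpha_i}$, complete it to an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\ft$, and put $\cS=e+\g^f$. We use the following results of Kostant (\cite{Kostant63,Kostant78}; see also \cite{Slodowy}).
\begin{itemize}
\item[(K1)] The adjoint quotient identifies $\cS$ with $\ft/W$, and the action map $U^-\times\cS\to e+\fb^-$ is an isomorphism.
\item[(K2)] The elements of $\cS$ are regular, and the action map $G\times\cS\to\g$ is smooth.
\item[(K3)] The centralizer $A$ of $e$ in $\Gad$ is a connected abelian subgroup of $U$. Its Lie algebra $\fa$ has the basis $\nabla F_1(e)=e,\nabla F_2(e),\ldots,\nabla F_n(e)$. An element $\sum_ka_k\nabla F_k(e)$ is regular if and only if $a_1\neq0$.
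\end{itemize}

Let $C$ be the quotient of $\C[\ft]$ by the ideal generated by the invariants without constant term, and let $\fm$ be its maximal ideal. As a $W$-module, $C$ is the regular representation. By Solomon's theorem (\cite{Solomon}), the classes $\eta_k$ of the maps $\nabla F_k|_{\ft}\colon\ft\to\ft$ form a basis of $(C\otimes\ft)^W$. Note that $\eta_1$ is the class of the identity map.

\begin{lemma}\label{lem: AutWC}
The map $\psi\mapsto(\psi\otimes1)(\eta_1)$ is a bijection from $\Aut_W(C)$ to the set $\{\sum_ka_k\eta_k\mid a_1\ne0\}$. In particular, $\Aut_W(C)$ is connected and solvable of dimension $n$.
\end{lemma}

\begin{proof}
An endomorphism of $C$ is determined by its restriction to $\ft^*$. Every $W$-equivariant polynomial map $\ft\to\ft$ fixes $0$ and pulls invariants back to invariants, so it induces an endomorphism of $C$. Thus the equivariant endomorphisms correspond to the elements $\sum_ka_k\eta_k$. Such an endomorphism acts on $\fm/\fm^2$ by $a_1$. Hence it is invertible exactly when $a_1\ne0$, and it is unipotent when $a_1=1$.
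\end{proof}

\section{The Peterson variety and its boundary}
In this section, we show that the boundary divisors of $Y$ depend only on the abstract variety $Y$, and we describe their smallest intersections.

\subsection{Definitions and known facts}\label{subsec: known}
Put $H=\fb\oplus\bigoplus_{i\in I}\g_{-\alpha_i}$. For $s\in\cS$, we define
\begin{align*}
 Y_s\coloneqq\{gB\in G/B\mid \Ad_{g^{-1}}s\in H\}
\end{align*}
as the zero scheme of a section of $G\times^B(\g/H)$. The \textbf{Peterson variety} is $Y\coloneqq Y_e$. It is an integral scheme of dimension $n$, and
\begin{align}\label{eq: O vanishing}
 H^k(Y,\cO_Y)=0\qquad(k>0)
\end{align}
by Abe-Fujita-Zeng (\cite{AFZ}). The Bruhat cells induce an affine paving of $Y$ with one cell of dimension $|J|$ for each $J\subseteq I$ (\cite{Precup}). The closures of the one-dimensional cells are the curves $P_i/B$.

The $\g_{-\alpha_i}$-component of $\Ad_{g^{-1}}s$ defines a section $q_i$ of $L_{\alpha_i}$ over $Y_s$. Let $D_{i,s}$ be its zero scheme, and put $D_i=D_{i,e}$. By (K1), an element of $H$ with all these components non-zero is carried into $\Ad_{\dot w_0^{-1}}\cS$ by a unique element of the image of $B$ in $\Gad$. Therefore we have a bijection
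\begin{align}\label{eq: open orbit}
 \{g\in\Gad\mid\Ad_gs=s\}\rightarrow Y_s-\bigcup_{i\in I}D_{i,s}
 \quad;\quad g\mapsto g\dot w_0B.
\end{align}
In particular, each $D_i$ is an effective Cartier divisor on $Y$, and $A$ acts simply transitively on $Y^\circ\coloneqq Y-\bigcup_iD_i$.

Abe-Zeng proved that the section of $L_{\varpi_i}$ given by the $i$-th principal minor has no zero on $D_i$ (\cite[Sect.~5.4]{AZ}). As they observed, this gives the relation
\begin{align}\label{eq: orthogonal}
 c_1(L_{\varpi_i})\,c_1(L_{\alpha_i})=0\quad\text{in }H^4(Y;\Q)
\end{align}
of Harada-Horiguchi-Masuda (\cite{HHM}).

\subsection{Line bundles over $Y$}
We write $(\lambda_1\cdots\lambda_n)$ for the intersection number of $L_{\lambda_1},\ldots,L_{\lambda_n}$ on $Y$.

\begin{lemma}\label{lem: line bundles}
The following hold.
\begin{itemize}
\item[$(1)$] The map $\lambda\mapsto L_\lambda$ is an isomorphism $\Lambda\to\Pic(Y)=H^2(Y;\Z)$, and $L_\lambda$ is nef if and only if $\lambda$ is dominant.
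\item[$(2)$] If $\lambda_1,\ldots,\lambda_n$ are dominant and non-zero, then $(\lambda_1\cdots\lambda_n)>0$. This also holds for $n=1$.
\item[$(3)$] $H^0(Y,L_{\alpha_i})=\C q_i$ for $i\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By the paving, $H^2(Y;\Z)$ is dual to the free abelian group on the curves $P_i/B$. The degree of $L_\lambda$ on $P_i/B$ is $\langle\lambda,\alpha_i^\vee\rangle$, so $\Lambda\to H^2(Y;\Z)$ is bijective. The map $\Pic(Y)\to H^2(Y;\Z)$ is injective by \eqref{eq: O vanishing}. The last claim follows from the same degrees, since $L_\lambda$ is globally generated for dominant $\lambda$.

(2) The inverse of an indecomposable Cartan matrix has positive entries. Hence, for small rational $\varepsilon>0$, each $\lambda_k-\varepsilon\rho$ is a non-negative combination of the effective classes $\alpha_i$. Nef classes intersect an effective divisor non-negatively. Replacing the $\lambda_k$ by $\varepsilon\rho$ one at a time, we obtain $(\lambda_1\cdots\lambda_n)\ge\varepsilon^n(\rho^n)>0$.

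(3) By (2), the morphism defined by the globally generated bundle $L_{\varpi_i}$ is generically finite. Choose a point $y\in Y$ which is isolated in its fiber. If $\dim H^0(Y,L_{\alpha_i})\ge2$, then some non-zero section vanishes at $y$. A component of its divisor through $y$ is not contracted by the morphism, and so $(\varpi_i^{n-1}\alpha_i)>0$. Since $n\ge2$, this contradicts \eqref{eq: orthogonal}.
\end{proof}

\begin{proposition}\label{prop: intrinsic}
Let $Y'$ be the Peterson variety of another simple group, with data $I'$, $\varpi'_i$, $\alpha_i'$, $D'_i$, and let $\phi\colon Y\to Y'$ be an isomorphism. Then there is an isomorphism of Dynkin diagrams $\tau\colon I'\to I$ such that
\begin{align*}
 \phi^*L_{\varpi_i'}\cong L_{\varpi_{\tau(i)}}\quad\text{and}\quad \phi^{-1}(D_i')=D_{\tau(i)}\ \text{ as schemes}\qquad(i\in I').
\end{align*}
In particular, the variety $Y$ determines the root system.
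\end{proposition}

\begin{proof}
By Lemma~\ref{lem: line bundles}~(1), the $\varpi_i$ are the primitive generators of the rays of the nef cone. This gives a bijection $\tau$ with the first property. Consider the linear forms $\gamma_j(\lambda)=(\lambda\prod_{k\ne j}\varpi_k)$ on $\Lambda$. They are non-zero by Lemma~\ref{lem: line bundles}~(2), and $\gamma_j(\alpha_i)=0$ for $i\ne j$ by \eqref{eq: orthogonal}. Thus $\alpha_i$ is the only weight which is killed by all $\gamma_j$ $(j\neq i)$ and in which $\varpi_i$ has coefficient $2$. It follows that $\phi^*L_{\alpha'_i}\cong L_{\alpha_{\tau(i)}}$, so $\tau$ identifies the two Cartan matrices. The claim on the divisors now follows from Lemma~\ref{lem: line bundles}~(3).
\end{proof}

\subsection{The smallest boundary strata}
Consider the scheme-theoretic intersections
\begin{align*}
 Z\coloneqq\bigcap_{j\in I}D_j\quad\text{and}\quad Z_i\coloneqq\bigcap_{j\ne i}D_j\qquad(i\in I).
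\end{align*}
They are cut out of $G/B$ by the conditions $\Ad_{g^{-1}}e\in\fb$ and $\Ad_{g^{-1}}e\in\fp_i$, respectively. Recall that $e$ lies in exactly one parabolic subalgebra of each type. Hence $Z$ is supported at the point $o\coloneqq B/B$. The $\ft$-component of $\Ad_{g^{-1}}e$ defines a morphism $x\colon Z\to\ft$. The rings in the next lemma are known from Akyildiz-Carrell (\cite{AC}); we include a proof of the form that we need.

\begin{lemma}\label{lem: Z}
The morphism $x$ identifies $Z$ with $\Spec C$. Restriction to $Z$ identifies $R_i\coloneqq H^0(Z_i,\cO_{Z_i})$ with $C^{s_i}$, and we have $Z_i\cong\P^1_{R_i}$.
\end{lemma}

\begin{proof}
We work in the chart $U^-\cong U^-B/B$. By (K1), the map $u\mapsto\Ad_{u^{-1}}e$ identifies $U^-$ with the scheme-theoretic fiber of $e+\fb^-\to\ft/W$ over $0$. It identifies $Z$ with the intersection of this fiber and $e+\ft$. Since $F_k(e+y)=F_k(y)$ for $y\in\ft$, the first claim follows.

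The scheme $Z_i$ is the preimage of the zero scheme of $e$ on $G/P_i$, and the latter is supported at one point. So this zero scheme is $\Spec R_i$, and $Z_i\cong\P^1_{R_i}$. The section $q_i$ has degree $2$ on the closed fiber and does not vanish identically there. Hence $C=\cO(Z)$ is free of rank $2$ over $R_i$. Thus $R_i$ is a subring of $C$ of dimension $|W|/2=\dim C^{s_i}$. By Chevalley's restriction theorem for the Levi factor, each element of $\C[\ft]^{s_i}$ extends to a $P_i$-invariant function on $\fp_i$. Evaluating these functions at $\Ad_{g^{-1}}e$ shows that $C^{s_i}\subseteq R_i$. Therefore $R_i=C^{s_i}$.
\end{proof}

Note that $1,\alpha_i$ is a basis of $C$ over $R_i$. Consequently, the trace and the norm of $c\in C$ over $R_i$ are
\begin{align}\label{eq: trace}
 \operatorname{Tr}(c)=c+s_i(c)\quad\text{and}\quad \operatorname{Nm}(c)=c\,s_i(c).
\end{align}

\section{Automorphisms of $Y$}
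In this section, we compute $\Aut(Y)$ by restricting automorphisms to $Z$. By Proposition~\ref{prop: intrinsic}, every automorphism preserves $Y^\circ$ and the ample class $L_\rho$. In particular, $\Aut(Y)$ is a linear algebraic group. The same proposition gives a homomorphism $\Aut(Y)\to\Aut(I)$. Its kernel $\Aut_0(Y)$ consists of the automorphisms acting trivially on $\Pic(Y)$.

\subsection{Restriction to $Z$}
An element $\phi\in\Aut_0(Y)$ preserves the subschemes $Z$ and $Z_i$. By Lemma~\ref{lem: Z}, it induces an automorphism of $C$ which preserves each subring $R_i$. This automorphism commutes with the trace over $R_i$, and hence with $s_i$ by \eqref{eq: trace}. We obtain a homomorphism
\begin{align*}
 r\colon\Aut_0(Y)\rightarrow\Aut_W(C)\quad;\quad\phi\mapsto(\phi^{-1}|_Z)^*.
\end{align*}
Put $K=\ker r$. The group $A$ preserves the closed embedding $x\colon Z\to\ft$, so $A\subseteq K$.

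Every $\phi\in\Aut_0(Y)$ fixes $o$. Since $H^0(Y,\cO_Y)=\C$, it has a unique lift to $L_\lambda$ which is the identity on the fiber at $o$. By uniqueness, these lifts are compatible with composition and with tensor products. We use them to define $\phi^*$ on sections. If $\phi\in K$, then $\phi^*$ acts on the free $C$-module $H^0(Z,L_\lambda)$ by a unit $c_\lambda(\phi)\in1+\fm$. This unit is multiplicative in both $\lambda$ and $\phi$. So we have a homomorphism of algebraic groups
\begin{align*}
 \kappa\colon K\rightarrow\Hom(\Lambda,\fm)\subseteq C\otimes\ft\quad;\quad\phi\mapsto\big(\lambda\mapsto\log c_\lambda(\phi)\big).
\end{align*}
It follows from the definition that
\begin{align}\label{eq: conjugation}
 \kappa(\psi^{-1}\phi\psi)=(\psi^*\otimes1)\,\kappa(\phi)\qquad(\phi\in K,\ \psi\in\Aut_0(Y)).
\end{align}

\subsection{The kernel of the restriction}
Our aim here is to prove $K=A$. We first determine the image of $\kappa$.

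\begin{lemma}\label{lem: invariance}
The image of $\kappa$ is contained in $(C\otimes\ft)^W$.
\end{lemma}

\begin{proof}
Fix $\phi\in K$ and $i\in I$, and write $c_\lambda=c_\lambda(\phi)$ and $R=R_i$. We must show that $s_i(c_\lambda)=c_{s_i\lambda}$ for every fundamental weight $\lambda$. Since $\phi$ acts trivially on $R\subseteq C$, the map $\phi^*$ is $R$-linear on each $H^0(Z_i,L_\lambda)$.

If $\langle\lambda,\alpha_i^\vee\rangle=0$, then $L_\lambda$ is trivial on $Z_i\cong\P^1_R$. So $\phi^*$ multiplies a trivializing section by an element of $R$, and $c_\lambda\in R=C^{s_i}$. This settles the case $\lambda=\varpi_j$ with $j\neq i$.

Now let $c=c_{\varpi_i}$ and $E=H^0(Z_i,L_{\varpi_i})$. The restriction $E\to H^0(Z,L_{\varpi_i})$ is bijective because $L_{\varpi_i-\alpha_i}$ has degree $-1$ on $\P^1_R$. After trivializing $L_{\varpi_i}$ on $Z$, we may therefore identify $E$ with $C$, and $\phi^*$ becomes multiplication by $c$. Put $\mu=\alpha_i-2\varpi_i$, so that $\langle\mu,\alpha_i^\vee\rangle=0$. Then
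\begin{align*}
 H^0(Z_i,L_{\alpha_i})=\Sym^2_R(E)\otimes_RH^0(Z_i,L_\mu).
\end{align*}
The kernel of the restriction of this module to $Z$ is the free module $Rq_i$. On the first factor, the restriction is the multiplication map $\Sym^2_R(C)\to C$. Write $u,v$ for the basis $1,\alpha_i$ of $C$, and put $\delta=\alpha_i^2\in R$. The kernel of the multiplication map is generated by $v^2-\delta u^2$. If $c=a+b\alpha_i$ with $a,b\in R$, then $\phi^*$ sends this generator to
\begin{align*}
 (b\delta u+av)^2-\delta(au+bv)^2=\operatorname{Nm}(c)\,(v^2-\delta u^2).
\end{align*}
Hence $\phi^*q_i=c\,s_i(c)\,c_\mu\,q_i$ on $Z_i$. On the other hand, $\phi^*q_i\in\C q_i$ by Lemma~\ref{lem: line bundles}~(3). So $c\,s_i(c)\,c_\mu$ is a constant lying in $1+\fm$, that is, it equals $1$. We conclude that $s_i(c)=c_{-\varpi_i-\mu}=c_{s_i\varpi_i}$.
\end{proof}

\begin{lemma}\label{lem: kappa on A}
We have $\kappa\big(\exp\sum_ka_k\nabla F_k(e)\big)=\sum_ka_k\eta_k$. In particular, $\kappa$ maps $A$ isomorphically onto $(C\otimes\ft)^W$.
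\end{lemma}

\begin{proof}
Put $F=\sum_ka_kF_k$ and $a=\exp\nabla F(e)$. Since $a\in U$, its usual action on $L_\lambda$ is the normalized lift. The restriction of $F$ to $\fb$ factors through the projection $\fb\to\ft$. Hence, for $y\in\fb$ with $\ft$-component $y_0$, the gradient $\nabla F(y)$ lies in $\fb$ and has $\ft$-component $\nabla F(y_0)$. Let $g\in U^-(C)$ be the tautological point of $Z$. Then $g^{-1}ag=\exp\nabla F(e+x)$ belongs to $B(C)$. So a section $\sigma$ of $L_\lambda$ satisfies
\begin{align*}
 \sigma(ag)=\exp\langle\lambda,\nabla F(x)\rangle\,\sigma(g),
\end{align*}
which proves the formula. The last claim follows from (K3).
\end{proof}

\begin{remark}
The isomorphism $A\cong(C\otimes\ft)^W$ is a case of the description of regular centralizers by cameral covers, due to Donagi-Gaitsgory (\cite{DG}).
\end{remark}

\begin{proposition}\label{prop: kernel}
We have $K=A$.
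\end{proposition}

\begin{proof}
Let $K'=\ker\kappa$. By the two lemmas above, $K=K'A$ and $K'\cap A=\{1\}$. The group $A$ normalizes $K'$. Suppose that $\Lie K'\ne0$. Since $A$ is unipotent, it fixes a non-zero element of $\Lie K'$. This element is a translation-invariant vector field on $Y^\circ\cong A$, so it belongs to $\fa$. This contradicts $\fa\cap\Lie K'=\Lie(A\cap K')=0$.

Thus $K'$ is finite, and the connected group $A$ centralizes it. An automorphism of $Y^\circ$ which commutes with all translations is a translation. Hence $K'\subseteq A$, and so $K'=\{1\}$.
\end{proof}

\subsection{The automorphism group}
Let $\overline{\Gad}$ be the wonderful compactification of $\Gad$. B\u{a}libanu (\cite{Ba17}) proved that $Y$ is $A$-equivariantly isomorphic to the closure of $A$ in $\overline{\Gad}$. We fix the isomorphism which sends $\dot w_0B$ to the identity element.

\begin{theorem}\label{thm: aut}
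The sequence
\begin{align*}
 1\rightarrow A\rightarrow\Aut_0(Y)\stackrel{r}{\rightarrow}\Aut_W(C)\rightarrow1
\end{align*}
is exact, and we have
\begin{align*}
 \Aut(Y)\cong A\rtimes\big(\Aut_W(C)\rtimes\Aut(I)\big).
\end{align*}
In particular, the identity component of $\Aut(Y)$ is solvable of dimension $2n$. Moreover, every automorphism of $Y$ extends to $\overline{\Gad}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: kernel}, exactness reduces to the surjectivity of $r$. Let $N$ be the normalizer of $A$ in $\Gad$. A regular element of $\fa$ is conjugate to $e$, and its centralizer in $\g$ is $\fa$. Hence $g\mapsto\Ad_{g^{-1}}e$ maps $N$ onto the set of regular elements of $\fa$, and its fibers are the cosets of $A$. In particular, $N$ is connected.

Conjugation by $g\in N$ is an automorphism of $\overline{\Gad}$, and it restricts to an automorphism $\phi_g$ of $Y$. We have $\phi_g\in\Aut_0(Y)$ because $N$ is connected, and $\phi_g^{-1}a\phi_g=g^{-1}ag$ for $a\in A$. Applying \eqref{eq: conjugation} to $\exp e\in A$, we obtain
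\begin{align*}
 (\phi_g^*\otimes1)(\eta_1)=\kappa(\exp\Ad_{g^{-1}}e).
\end{align*}
By (K3) and Lemma~\ref{lem: kappa on A}, the right hand side runs over all $\sum_ka_k\eta_k$ with $a_1\neq0$. So $r$ is surjective by Lemma~\ref{lem: AutWC}.

Since $A$ is simply transitive on $Y^\circ$, the map $r$ identifies the stabilizer of $\dot w_0B$ in $\Aut_0(Y)$ with $\Aut_W(C)$. The automorphisms of $G$ which preserve $B$ and $T$ and permute the $e_i$ form a copy of $\Aut(I)$. They act on $Y$, normalize $A$, fix $\dot w_0B$, and split the map $\Aut(Y)\to\Aut(I)$. This gives the semidirect product. Finally, these automorphisms, the $\phi_g$ and the elements of $A$ generate $\Aut(Y)$, and all of them extend to $\overline{\Gad}$.
\end{proof}

\begin{remark}
Let $G=SL_m$ with $m\ge3$, and put $R=\C[z]/(z^m)$. Then $Y^\circ=R^\times/\C^\times$, and the theorem reads
\begin{align*}
 \Aut(Y)\cong(R^\times/\C^\times)\rtimes(\Aut(R)\times\Z/2\Z),
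\end{align*}
where $\Z/2\Z$ acts by inversion. Thus every substitution $z\mapsto a_1z+a_2z^2+\cdots$ with $a_1\neq0$ acts on $Y$.
\end{remark}

\section{Deformations of $Y$}
In this section, we compute the Kodaira-Spencer map of the family formed by the schemes $Y_s$. The main step is to find the cohomology of the tangent bundle of its total space along the fibers.

\subsection{The family over the Kostant slice}
Let $\cY\subseteq\cS\times G/B$ be the subscheme defined by $\Ad_{g^{-1}}s\in H$. The projection $\pi\colon\cY\to\cS$ has the fibers $Y_s$. Let $\cD_i\subseteq\cY$ be the zero scheme of $q_i$. For $J\subseteq I$, put
\begin{align*}
 \cY_J\coloneqq\bigcap_{i\notin J}\cD_i\quad\text{and}\quad H_J\coloneqq\fb\oplus\bigoplus_{j\in J}\g_{-\alpha_j},
\end{align*}
with $\cY_I=\cY$. Then $\cY_J$ is defined by $\Ad_{g^{-1}}s\in H_J$. By (K2), it is smooth of pure dimension $n+|J|$. In particular, $\cD\coloneqq\bigcup_i\cD_i$ is a simple normal crossing divisor. By \eqref{eq: open orbit}, its complement $\cY^\circ$ is the universal centralizer:
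\begin{align}\label{eq: universal centralizer}
 \cY^\circ\cong\{(g,s)\in\Gad\times\cS\mid\Ad_gs=s\}.
\end{align}

The fiber of $\cY_J$ over $e$ is supported on $Y\cap(P_J/B)$. This is the product of the Peterson varieties of the connected components of $J$, so it is irreducible of dimension $|J|$. The usual $\C^\times$-action contracting $\cS$ to $e$ lifts to $\cY_J$, and $\pi$ is proper. Hence $\cY_J$ is connected, and all of its fibers have dimension at most $|J|$. It follows that $\cY_J\to\cS$ is flat. Each $Y_s$ is thus a local complete intersection. It is reduced, because its dense open subset \eqref{eq: open orbit} is smooth.

\subsection{The logarithmic tangent bundle}
We use two known results. The first is the following theorem of Precup-Sommers (\cite{PS}), proved earlier in type A by B\u{a}libanu-Crooks (\cite{BC}).
\begin{itemize}
\item[(PS)] Let $H'\subseteq\g$ be a $B$-stable subspace containing $\fb$. Then every simple summand of the direct image of the constant sheaf under $G\times^BH'\to\g$ has support equal to $\g$.
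\end{itemize}
The second is Saito's graded de Rham functor (\cite[Sect.~2.3]{Saito88}, \cite[Sect.~3]{Saito90}).
\begin{itemize}
\item[(Sa)] For smooth varieties $X$, there are exact functors $\Gamma^m=\mathrm{gr}^F_{-m}\mathrm{DR}$ from the bounded derived category of mixed Hodge modules to that of coherent sheaves. They commute with proper direct images, and $\Gamma^m(M(-k))=\Gamma^{m-k}(M)$. If $j$ is the inclusion of the complement of a simple normal crossing divisor $D\subset X$, possibly empty, then $\Gamma^m(j_*\Q^H)=\Omega^m_X(\log D)[-m]$.
\end{itemize}
Here $\Q^H$ is the constant Hodge complex, whose underlying sheaf sits in degree $0$.

\begin{proposition}\label{prop: log tangent}
For $s\in\cS$, the bundle $T_{\cY}(-\log\cD)|_{Y_s}$ has no higher cohomology, and its space of global sections has dimension $2n$.
\end{proposition}

\begin{proof}
The pair $(\cY,\cD)$ is log symplectic, so $T_{\cY}(-\log\cD)\cong\Omega^1_{\cY}(\log\cD)$ (Lemma~A in the Appendix). Since $\pi$ is flat, derived base change reduces the claim to showing that $R\pi_*\Omega^1_{\cY}(\log\cD)$ is a locally free sheaf of rank $2n$ placed in degree $0$.

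Let $j\colon\cY^\circ\to\cY$ be the inclusion, and put $M=\pi_*j_*\Q^H$. Up to shifts and twists, the graded pieces of the weight filtration of $j_*\Q^H$ are sums of the constant sheaves on the $\cY_J$. The map $G\times\cY_J\to G\times\cS$ is the base change of $G\times^BH_J\to\g$ along the smooth map in (K2). Hence (PS) implies that every simple constituent of the perverse cohomology of $M$ has support $\cS$. So each perverse cohomology object of $M$ is the intermediate extension of its restriction to any dense open subset.

Let $p\colon\ft\to\ft/W=\cS$ be the quotient map, and put $\Lambda_{\Q}=\Lambda\otimes\Q$. By \eqref{eq: universal centralizer}, over a dense open subset of $\cS$ the space $\cY^\circ$ is a family of tori whose rational characters form the local system $(p_*\Q\otimes\Lambda_{\Q})^W$. The $k$-th cohomology of a torus is the $k$-th exterior power of its character space, twisted by $\Q(-k)$. Since $p$ is finite and $\ft$ is smooth, $p_*\Q^H[n]$ is an intermediate extension. Therefore $M$ is a successive extension of the objects
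\begin{align*}
 M_k=\Big(p_*\Q^H\otimes\textstyle\bigwedge^k\Lambda_{\Q}\Big)^W(-k)[-k]\qquad(0\le k\le n).
\end{align*}
By (Sa), we have
\begin{align*}
 \Gamma^1(M)=R\pi_*\Omega^1_{\cY}(\log\cD)[-1],\qquad
 \Gamma^1(M_k)=\Big(p_*\Omega_{\ft}^{1-k}\otimes\textstyle\bigwedge^k\ft^*\Big)^W[-1].
\end{align*}
The last sheaf vanishes for $k\ge2$. For $k=0,1$, it corresponds to the module $(\C[\ft]\otimes\ft^*)^W$, which is free of rank $n$ over $\C[\ft]^W$. The claim follows.
\end{proof}

\subsection{The normal bundles of the boundary}
The normal bundle of $\cD_i$ in $\cY$ is $L_{\alpha_i}$.

\begin{lemma}\label{lem: normal}
We have $H^k(D_{i,s},L_{\alpha_i})=0$ for $i\in I$, $s\in\cS$ and $k<n-1$.
\end{lemma}

\begin{proof}
Put $J=I-\{i\}$, so that $\cD_i=\cY_J$. A regular element of $\g$ has finitely many zeros on $G/P_J$. Hence $D_{i,s}$ is supported on finitely many fibers of $G/B\to G/P_J$. Since $\langle-\alpha_i,\alpha_j^\vee\rangle\ge0$ for $j\in J$, the bundle $L_{-\alpha_i}$ is $\pi$-nef on $\cD_i$.

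Every connected component of $J$ contains a neighbor of $i$. We apply Lemma~\ref{lem: line bundles}~(2) to each factor of $Y\cap(P_J/B)$, and find that $L_{-\alpha_i}$ has positive top self-intersection on $D_i$. As $\cD_i$ is irreducible and flat over $\cS$, the bundle $L_{-\alpha_i}$ is $\pi$-big on $\cD_i$.

The relative Kawamata-Viehweg theorem (\cite[Theorem~1-2-3]{KMM}) now gives $R^k\pi_*(\omega_{\cD_i}\otimes L_{-\alpha_i})=0$ for all $k>0$. By flatness and base change, $\omega_{D_{i,s}}\otimes L_{-\alpha_i}$ has no higher cohomology. The claim follows from Serre duality on the Gorenstein scheme $D_{i,s}$, which has pure dimension $n-1$.
\end{proof}

\subsection{The miniversal deformation}
Since $Y_s$ is a reduced local complete intersection, its first order deformations are classified by $\Ext^1(\Omega^1_{Y_s},\cO_{Y_s})$, and the obstructions lie in $\Ext^2(\Omega^1_{Y_s},\cO_{Y_s})$ (\cite[Sect.~2.4]{Sernesi}).

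\begin{theorem}\label{thm: def}
The following hold.
\begin{itemize}
\item[$(1)$] Suppose that $G$ is not of type $B_2$ or $G_2$. Then the Kodaira-Spencer map of $\pi\colon\cY\to\cS\cong\ft/W$ is surjective at every $s\in\cS$ and bijective at $e$. Hence $\pi$ is a versal deformation of each $Y_s$, and it is the miniversal deformation of $Y$.
\item[$(2)$] In types $B_2$ and $G_2$, the base of the miniversal deformation of $Y$ is smooth of dimension $6$ and $14$, respectively.
\end{itemize}
\end{theorem}

\begin{proof}
All terms of the exact sequence
\begin{align*}
 0\rightarrow T_{\cY}(-\log\cD)\rightarrow T_{\cY}\rightarrow\bigoplus_{i\in I}L_{\alpha_i}|_{\cD_i}\rightarrow0
\end{align*}
are flat over $\cS$, so it remains exact on $Y_s$. Proposition~\ref{prop: log tangent} and the case $k=0$ of Lemma~\ref{lem: normal} give
\begin{equation}\label{eq: tangent cohomology}
\begin{split}
 &\dim H^0(Y_s,T_{\cY}|_{Y_s})=2n,\\
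 &H^k(Y_s,T_{\cY}|_{Y_s})\cong\bigoplus_{i\in I}H^k(D_{i,s},L_{\alpha_i})\qquad(k\ge1).
\end{split}
\end{equation}
Next, we apply $\Hom(-,\cO_{Y_s})$ to the conormal sequence
\begin{align*}
 0\rightarrow T_s^*\cS\otimes\cO_{Y_s}\rightarrow\Omega^1_{\cY}|_{Y_s}\rightarrow\Omega^1_{Y_s}\rightarrow0.
\end{align*}
This gives a long exact sequence beginning with
\begin{equation}\label{eq: KS}
\begin{split}
 0\rightarrow H^0(Y_s,T_{Y_s})&\rightarrow H^0(Y_s,T_{\cY}|_{Y_s})\rightarrow T_s\cS\\
 &\xrightarrow{\mathrm{KS}}\Ext^1(\Omega^1_{Y_s},\cO_{Y_s})\rightarrow H^1(Y_s,T_{\cY}|_{Y_s}).
\end{split}
\end{equation}
For $s=e$, the first term is $\Lie\Aut(Y)$, which has dimension $2n$ by Theorem~\ref{thm: aut}. By \eqref{eq: tangent cohomology}, the map $\mathrm{KS}$ is therefore injective at $e$ in all types.

If $n\ge3$, then $H^1(Y_s,T_{\cY}|_{Y_s})=0$ by \eqref{eq: tangent cohomology} and Lemma~\ref{lem: normal}. Suppose that $n=2$, and write $I=\{i,j\}$. Then $D_i=Z_j\cong\P^1_{R_j}$ with $\dim R_j=|W|/2$. Since $H^0(D_{i,s},L_{\alpha_i})=0$ and the Euler characteristic does not depend on $s$, we obtain
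\begin{align*}
 \dim H^1(D_{i,s},L_{\alpha_i})=\frac{|W|}{2}\big(-\langle\alpha_i,\alpha_j^\vee\rangle-1\big).
\end{align*}
Summing over $i$, we see that $\dim H^1(Y_s,T_{\cY}|_{Y_s})$ equals $0$, $4$ and $12$ in types $A_2$, $B_2$ and $G_2$, respectively.

Thus $\mathrm{KS}$ is surjective under the assumption of (1). A family over a smooth base is versal where its Kodaira-Spencer map is surjective, and miniversal where it is bijective. This proves (1).

For (2), we take $s=e$ and continue the sequence \eqref{eq: KS}. By \eqref{eq: O vanishing}, its last displayed map is surjective, and $\Ext^2(\Omega^1_Y,\cO_Y)\cong H^2(Y,T_{\cY}|_Y)$. The latter group vanishes by \eqref{eq: tangent cohomology}, because the $D_i$ have dimension one. So the deformations are unobstructed, and the dimensions are $2+4$ and $2+12$.
\end{proof}

\section{Appendix}
The following lemma was used in the proof of Proposition~\ref{prop: log tangent}. It is due to B\u{a}libanu (\cite{Ba23}); see also Abe-Crooks (\cite{AbCr}). We include a short proof in our notation.

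\medskip
\noindent
\textbf{Lemma~A.}
\textit{There is a nondegenerate section $\omega$ of $\Omega^2_{\cY}(\log\cD)$. In particular, $T_{\cY}(-\log\cD)\cong\Omega^1_{\cY}(\log\cD)$.}

\begin{proof}
The universal centralizer \eqref{eq: universal centralizer} is a symplectic subvariety of $T^*\Gad=\Gad\times\g$, by Kostant's Whittaker reduction (see \cite{Ba23}). Its symplectic form is $\omega=d\theta$, where $\theta=(s,g^{-1}dg)$. Since $\cY$ is smooth, it is enough to check that $\omega$ is logarithmic and nondegenerate at a general point of each $\cD_i$. Each $\cD_i$ dominates $\cS$, so we may work over a small analytic neighborhood $V$ of a general point of $\cS$. Over $V$, the map $\pi$ is smooth and $\cD$ has relative normal crossings.

Identify $V$ with an open set of regular elements of $\ft$, and choose a holomorphic map $u\colon V\to\Gad$ with $s=\Ad_{u(y)}y$ for $y\in V$. The centralizer of $s$ consists of the elements $g=utu^{-1}$, with $t$ in the maximal torus of $\Gad$. Since $\Ad_ty=y$, we have
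\begin{align*}
 \theta=\big(y,\ \Ad_{t^{-1}}(u^{-1}du)+t^{-1}dt-u^{-1}du\big)=(y,t^{-1}dt).
\end{align*}
Thus $\omega=\sum_idy_i\wedge d\log t_i$, where $t_i=\alpha_i(t)$ and the $y_i$ are linear coordinates on $\ft$. The $t_i$ are meromorphic functions whose zeros and poles lie on $\cD$, so the $d\log t_i$ are logarithmic forms.

By \eqref{eq: open orbit}, each fiber over $V$ is a smooth toric variety, and $\cD$ cuts out its toric boundary. Hence the $d\log t_i$ form a basis of the relative logarithmic cotangent bundle. Together with the $dy_i$, they form a basis of $\Omega^1_{\cY}(\log\cD)$ over $V$. So $\omega$ is logarithmic and nondegenerate there.
\end{proof}

\end{document}
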